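\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{pro}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title[Chaotic dynamics of positive quadratic stochastic operators]{On the Chaotic Dynamics of Positive Quadratic Stochastic Operators with Three Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quadratic stochastic operators on the simplex $S^2$ all of whose coefficients are strictly positive. We prove that every neighbourhood of the Stein--Ulam operator contains an open set of such operators with the following properties. Every operator in it has positive topological entropy and violates Ulam's ergodic conjecture. A generic one has infinitely many attracting cycles. For a dense set of them the Ces\`aro means diverge on an open set of initial points. We also show that the operators with a strange attractor do not form a null set. Three is the smallest number of types for which any of this can happen. The proof combines an explicit renormalization with a result on independent homoclinic tangencies which we prove in the appendix.
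\end{abstract}

\maketitle

\section{Introduction}

Quadratic stochastic operators (QSOs) go back to Bernstein \cite{Br}, who used them to model heredity in a large, randomly mating population. They are among the simplest nonlinear relatives of Markov chains, and the long-term behaviour of their trajectories is the central question of the subject, see \cite{GR}, \cite{Ly}.

Suppose that every individual has one of $m$ types and that parents of types $i$ and $j$ have a child of type $k$ with probability $p_{ij,k}=p_{ji,k}$. The type frequencies form a point $\bx$ of the simplex $S^{m-1}$ of probability vectors, and the frequencies in the next generation are
\begin{equation}\label{qso}
(V\bx)_k=\sum_{i,j=1}^m p_{ij,k}\,x_ix_j,\qquad k=1,\dots,m .
\end{equation}
On the basis of computer experiments, Ulam \cite{Ul} conjectured that the Ces\`aro means
\begin{equation}\label{ces}
\frac1n\sum_{j=0}^{n-1}V^j(\bx)
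\end{equation}
always converge. An operator for which they converge for every $\bx$ is called \emph{ergodic}. For $m=2$ the conjecture holds, because every trajectory approaches a fixed point or a cycle of length two \cite{Ly}. For $m=3$ it was disproved by Zakharevich \cite{Za} by means of the \emph{Stein--Ulam operator} \cite{SU}
\begin{equation}\label{su}
V_0(x,y,z)=(x^2+2xz,\ y^2+2xy,\ z^2+2yz).
\end{equation}

This is a \emph{Volterra operator}: a child always has the type of one of its parents. Such operators have a substantial theory. An interior trajectory that is not constant approaches the boundary of the simplex \cite{RN}. Hence all recurrent points are fixed and the topological entropy is zero. The failure of ergodicity in \cite{Za} and \cite{GZ} comes from longer and longer visits to the vertices, see also \cite{BM}. Jamilov, Scheutzow and Wilke-Berenguer \cite{JSW} showed that, for a natural class of laws, even this irregularity disappears under random iteration: the trajectory then converges almost surely to a vertex.

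As is pointed out in \cite{JSW}, no comparable theory is available outside the Volterra class, which for $m=3$ is a three-dimensional face of a twelve-dimensional polytope. The interior of this polytope consists of the \emph{positive} operators, those with $p_{ij,k}>0$ for all $i,j,k$. For them all frequencies stay bounded away from zero, so Zakharevich's mechanism is ruled out. Ganikhodjaev, Saburov and Nawi \cite{GSN} studied two symmetric families of perturbations of $V_0$ numerically and conjectured non-ergodicity and Li--Yorke chaos. Rozikov and Xudayarov \cite[Remark 3]{RX} note that they know of no QSO with chaotic trajectories in the sense of the logistic map. Problem 19 of \cite{GR}, following Takens \cite{Ta}, asks for classes of QSOs whose time averages diverge on a set of positive measure. To our knowledge, no positive operator on $S^2$ has been proved to have positive entropy or to be non-ergodic.

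In the present work we show that the lack of a general theory has a dynamical cause, already for three types and arbitrarily close to $V_0$. We find an open set of positive operators which all have horseshoes and are all non-ergodic. In this set, a generic operator has infinitely many attracting cycles, and for a dense set of operators the means \eqref{ces} diverge on an open set of initial points (Theorem \ref{main}). Thus Ulam's conjecture fails robustly, and its almost-everywhere version fails on a set of operators whose closure has interior points. Strange attractors occur for a non-null set of operators (Theorem \ref{srb}). Our operators are not symmetric, and we do not decide the conjectures of \cite{GSN} on those two particular families.

Biologically, this means that arbitrarily rare mutations can replace the drift towards extinction by permanent but unpredictable coexistence. They can also produce infinitely many stable regimes, or populations in which the long-run average frequencies do not exist although no type ever dies out.

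The proof has two new ingredients. The first is an explicit computation showing that return maps of suitable perturbations of $V_0$ converge, after rescaling, to the quadratic family. That perturbed heteroclinic cycles can produce chaos is known from periodically forced flows \cite{AHL}, \cite{WO}. Here the part of the forcing is played by the discreteness of time. The second ingredient produces five independent homoclinic tangencies without leaving the finite-dimensional space of QSOs. For this we combine the secondary tangencies of Gonchenko, Shilnikov and Turaev \cite{GST} with the independence of multipliers proved by Gorbovickis and Taflin \cite{GT}. Multipliers were used for a related purpose in complex dynamics in \cite{GTV}. The phenomena themselves are then supplied by theorems of Newhouse, Robinson, Berger, and Berger and Biebler.

Section \ref{sec:pre} fixes the notation and states the results that we quote. In Section \ref{sec:main} we carry out the renormalization and prove the main theorem. Section \ref{sec:att} deals with strange attractors. The appendix contains the result on independent tangencies used in Section \ref{sec:main}.

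\section{Preliminaries and known results}\label{sec:pre}

From now on $m=3$ and $\bx=(x,y,z)$. Let $\Pi$ be the plane $x+y+z=1$. If we drop the condition $p_{ij,k}\ge0$ but keep $\sum_kp_{ij,k}=1$, then \eqref{qso} describes the twelve-dimensional affine space $\mathcal A$ of all polynomial maps $\Pi\to\Pi$ of degree at most two. Topological and measure-theoretic statements about operators refer to $\mathcal A$. Let $\Upsilon_*\subset\mathcal A$ be the open set of positive QSOs with $\det DV>0$ on $S^2$. The following observation lets us treat its elements as diffeomorphisms.

\begin{pro}\label{ext}
Let $V\in\Upsilon_*$. There are a closed disc $D\subset S^2$ and, for $W$ near $V$, diffeomorphisms $\hat W$ of the sphere $\Pi\cup\{\infty\}$, depending smoothly on $W$, such that $\hat W=W$ on $D$, $W(S^2)\subset\inte D$, and every $\hat W$-orbit other than that of the fixed point $\infty$ enters $D$.
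\end{pro}

\begin{proof}
Since $V$ is quadratic, $V(\bx)-V(\bx')=DV(\frac{\bx+\bx'}2)(\bx-\bx')$. So $V$ is an orientation preserving embedding of $S^2$ into its interior. Choose smooth closed discs with $V(S^2)\subset\inte D$, $D\subset\inte D'$ and $D'\subset\inte S^2$. The set $D'\setminus\inte V(D')$ is an annulus. Attaching successive copies of it around $D'$ extends $V|_{D'}$ to a diffeomorphism $\hat V$ of the sphere with a source at $\infty$, from which all other points move into $D'$. Put $\hat W=\hat V+\chi\cdot(W-V)$, where $\chi$ is smooth, supported in $D'$ and equal to $1$ on $D$.
\end{proof}

In particular, all saddles and horseshoes of $\hat W$, together with their unstable manifolds, lie in $\inte D$, where $\hat W$ is the given polynomial map.

\medskip
\emph{Homoclinic Tangencies}
\medskip

We refer to \cite{PT} for background. A \emph{saddle} is a periodic point $P$ whose return map has eigenvalues with $0<|\lambda_P|<1<|\Lambda_P|$. It is \emph{dissipative} if $|\lambda_P\Lambda_P|<1$. A \emph{horseshoe} is a transitive, locally maximal hyperbolic Cantor set. Saddles and horseshoes persist under perturbation, and we denote their continuations by the same letters.

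Consider a family of diffeomorphisms with parameter $p$, an arc of $W^u(P)$, and an arc of $W^s(Q)$ given as the zero set of a submersion $h$. The arcs have a \emph{quadratic tangency} at $p_0$ if the restriction of $h$ to the unstable arc has a non-degenerate critical point with critical value $0$. For $p$ near $p_0$ this critical value $\mu(p)$ is called the \emph{splitting function}. The tangency is \emph{homoclinic} if $P=Q$, and it \emph{unfolds} if $d\mu(p_0)\ne0$. Several tangencies are \emph{independent} if the differentials of their splitting functions are linearly independent. In that case they lie on different orbits.

\begin{thm}[\cite{Ne}, \cite{Ro}; see also \cite{GTS}, \cite{PT}]\label{newhouse}
Let $(f_s)$ be a smooth one-parameter family of surface diffeomorphisms in which a dissipative saddle $P$ has an unfolding quadratic homoclinic tangency at $s=0$. Then:
\begin{enumerate}
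\item[(i)] arbitrarily close to $0$ there are open intervals in which $P$ has an unfolding quadratic homoclinic tangency for a dense set of $s$;
\item[(ii)] arbitrarily close to $0$ there are parameters with attracting cycles of arbitrarily large period.
\end{enumerate}
\end{thm}

The next theorem builds on work of Colli and Vargas \cite{CV} and of Kiriki and Soma \cite{KS}.

\begin{thm}[\cite{BB}]\label{bb}
Let $(f_p)$ be a smooth family of surface diffeomorphisms, parametrized by an open ball in $\R^5$. Suppose that at some parameter a dissipative saddle has five independent quadratic homoclinic tangencies. Then there are a non-empty open parameter set $\mathcal P$, a continuous family of horseshoes $(K_p)_{p\in\mathcal P}$, and a dense set of $p\in\mathcal P$ for which $f_p$ has a non-empty open set $C$ with the following property. For each $\xi\in C$ there are $\tau\in(0,1)$ and an invariant probability measure $\nu_0$ on $K_p$ such that, for every invariant probability measure $\nu$ on $K_p$, the measure $\tau\nu_0+(1-\tau)\nu$ is a limit point of $\frac1n\sum_{j<n}\delta_{f_p^j(\xi)}$.
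\end{thm}

This is Theorem C of \cite{BB}, in the form in which it is deduced there from the theorem on unfoldings of wild type. The horseshoe $K_p$ is the orbit of the hyperbolic set of that unfolding, which is why it is the continuation of a single horseshoe.

\medskip
\emph{Cycles of Quadratic Maps}
\medskip

A quadratic polynomial map of $\C^2$ is \emph{regular} if it extends holomorphically to the projective plane. The regular maps form the complement of a hypersurface in the complexification of $\mathcal A$.

\begin{thm}[\cite{GT}]\label{gt}
On the space of regular quadratic maps of $\C^2$ the following hold.
\begin{enumerate}
\item[(i)] Any six locally defined simple eigenvalues which belong to six distinct cycles of period at least $4$ are algebraically independent functions.
\item[(ii)] Fix $n_1,n_2$. The closure of the set of triples $(f,\xi_1,\xi_2)$, where $\xi_1,\xi_2$ are non-parabolic periodic points of $f$ of exact periods $n_1,n_2$ on distinct cycles, is an irreducible variety of dimension twelve.
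\end{enumerate}
\end{thm}

The \emph{barycentre} of a cycle is the arithmetic mean of its points.

\begin{pro}\label{bary}
For $n_1,n_2\ge2$ there is a non-zero polynomial $\Delta_{n_1,n_2}$ on $\mathcal A$ which vanishes at every map having two distinct hyperbolic cycles of periods $n_1,n_2$ with the same barycentre.
\end{pro}

\begin{proof}
The difference of the first coordinates of the two barycentres is a regular function on the variety in Theorem \ref{gt}(ii). Take $f(z_1,z_2)=(z_1^2,z_2^2)$, $\xi_1=(1,\zeta_1)$ and $\xi_2=(\zeta_2,1)$, where $\zeta_i$ is a primitive root of unity of order $2^{n_i}-1$. The first coordinate of the first barycentre is $1$, and that of the second has modulus less than $1$. So the function is not identically zero, and its zero set has dimension at most eleven. The projection of this set and the non-regular maps are therefore contained in a hypersurface.
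\end{proof}

\section{Main Result}\label{sec:main}

\begin{thm}\label{main}
Every neighbourhood of the Stein--Ulam operator $V_0$ contains a non-empty open set $\mathcal U$ of positive QSOs on $S^2$ with the following properties.
\begin{enumerate}
\item[(a)] Every $V\in\mathcal U$ has a horseshoe, hence positive topological entropy, and is not ergodic.
\item[(b)] Every $V$ in a residual subset of $\mathcal U$ has infinitely many attracting cycles.
\item[(c)] For every $V$ in a dense subset of $\mathcal U$ there is a non-empty open set $C\subset S^2$ such that the Ces\`aro means \eqref{ces} diverge for all $\bx\in C$.
\end{enumerate}
\end{thm}

Positive operators with each of these three kinds of behaviour then exist for every $m\ge3$. Indeed, split the third type into $m-2$ types which act identically as parents and are equally likely as children. The resulting operator is positive, and it maps $S^{m-1}$ into an invariant copy of $S^2$ on which it acts as $V$.

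We will perturb $V_0$ by two mutations:
\begin{equation}\label{fam}
V_{\eps,\delta}:\qquad
\begin{aligned}
x'&=x^2+2(1-2\delta)xz,\\
y'&=y^2+2(1-\eps)xy+2\delta xz,\\
z'&=z^2+2yz+2\eps xy+2\delta xz .
\end{aligned}
\end{equation}
Near the boundary, $x$ is displaced by $y$, then $y$ by $z$, then $z$ by $x$. While $y$ takes over, $x$ is squared in each step until it falls below the amount of $z$ created by mutation. As time is discrete, the amount of $x$ that survives the whole episode depends on the phase of the trajectory. This dependence has a non-degenerate maximum, and so the return map has a fold. Proposition \ref{renorm} makes this precise, and Proposition \ref{tang} extracts a homoclinic tangency from it. To prove the theorem, we then pass to an open set in which tangencies are dense and turn one tangency into five.

\begin{pro}\label{renorm}
For all large $k$ there are an integer $N_k$, a real analytic chart $\Psi_k$ with values in $\Pi$, and a regular analytic parametrization $a\mapsto V_{k,a}$, $a\in[-5,5]$, of a line segment in $\Upsilon_*$ such that:
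\begin{enumerate}
\item[(i)] $V_{k,a}\to V_0$ as $k\to\infty$, uniformly in $a$;
\item[(ii)] the maps $R_{k,a}=\Psi_k^{-1}\circ V_{k,a}^{N_k}\circ\Psi_k$ extend holomorphically to the polydisc $|X|,|Y|,|a|\le5$, and there $R_{k,a}(X,Y)\to(X^2+a,0)$ uniformly;
\item[(iii)] $V_{k,a}^{N_k}\circ\Psi_k$ maps $[-5,5]^2$ into $\inte S^2$ for $a\in[-5,5]$.
\end{enumerate}
\end{pro}

The proof needs three lemmas. On each edge, $V_0$ acts on the growing frequency by $v\mapsto v(2-v)$. For $\eta$ in the sector $\Sigma=\{\eta\ne0:|\arg\eta|\le\pi/4\}$ and $j\in\Z$ put
$$u_j^*=e^{-2^j\eta},\qquad v_j^*=1-u_j^*,$$
so that $v_{j+1}^*=v_j^*(2-v_j^*)$.

\begin{lem}\label{edge}
There is a constant $C$ such that for all $\eta\in\Sigma$ and all integers $j\le l$
\begin{equation}\label{prod}
|v_j^*|\ge C^{-1}\min(1,2^j|\eta|),\qquad\prod_{j\le i<l}|2v_i^*|\le C\max(1,2^l|\eta|).
\end{equation}
Moreover, let $v_0=v_0^*$ and $v_{j+1}=v_j(2-v_j+b_j)$ with $|b_j|\le b$ for $0\le j<l$, where $l^2b\le C^{-1}$. Then $|v_j/v_j^*-1|\le Clb$ for $0\le j\le l$.
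\end{lem}

\begin{proof}
The first bound holds because $1-e^{-w}$ has no zero in $\Sigma$, is asymptotic to $w$ at $0$ and tends to $1$ at infinity. For the second, use $|v_i^*|\le2^i|\eta|$ if $2^i|\eta|\le1/2$, and $|v_i^*|\le1+|u_i^*|$ otherwise.

Now write $v_j=v_j^*(1+r_j)$. Then $r_0=0$ and
$$r_{j+1}=\frac{2u_j^*}{1+u_j^*}\,r_j+\frac{(1+r_j)b_j-v_j^*r_j^2}{1+u_j^*}.$$
The denominator is bounded away from $0$. The coefficient of $r_j$ is bounded, equals $1+O(2^j|\eta|)$ for small $2^j|\eta|$, and has modulus at most $1$ for large $2^j|\eta|$. So products of consecutive coefficients are bounded. As long as $|r_i|\le1$ for $i<j$, we get $|r_j|\le C_1\sum_{i<j}(b+|r_i|^2)$ with an absolute constant $C_1\ge1$. If $4C_1^2l^2b\le1$, induction gives $|r_j|\le2C_1lb$.
\end{proof}

For $w\in\Sigma$ define
$$S(w)=\sum_{j\ge0}\log(1-e^{-2^jw}),\qquad E(w)=e^{S(w)},\qquad\varphi(w)=\sum_{j\in\Z}\frac{e^{-2^jw}E(2^jw)}{2^jw}.$$
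We have $E(w)=1+O(|e^{-w}|)$ as $w\to\infty$ and $E(w)=O(|w|^2)$ as $w\to0$. Hence $\varphi$ is holomorphic inside $\Sigma$. It is positive on $(0,\infty)$ and satisfies $\varphi(2w)=\varphi(w)$. Separating the terms with $2^j|w|\le1$ from the others, we also get
\begin{equation}\label{Sprime}
wS'(w)=\sum_{j\ge0}\frac{2^jw}{e^{2^jw}-1}=\log_2\frac1{|w|}+O(1)\qquad(w\to0,\ w\in\Sigma).
\end{equation}
Let $\eta_*\in[1,2]$ be a point where $\varphi$ attains its maximum $\varphi_*$ on $(0,\infty)$, and put
$$\psi(t)=\log\big(\varphi(\eta_*e^t)/\varphi_*\big).$$
Then $\psi(0)=\psi'(0)=0$ and $\psi''(0)\le0$. Fix $\varrho\in(0,1/100)$ such that $\psi$ is holomorphic near the disc $|t|\le\varrho$ and satisfies $|\psi|\le1/100$ on it. For large $k$ set
\begin{equation}\label{par}
M=2^k\eta_*,\qquad n=\lfloor M\rfloor,\qquad\sigma=2^{-n},\qquad\eps=\frac{\sigma e^c}{\varphi_*},\qquad\delta=\frac{\sigma e^d}{\varphi_*},
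\end{equation}
where $c\in[0,\log2]$ and $d\in\C$, $|d|\le1$. Thus $\sigma$ is comparable to $e^{-M\log2}$, with $\log2=0.693\ldots$ In the next two lemmas points may be complex, subscripts denote iterates under $V_{\eps,\delta}$, and all implied constants are absolute. The first of them covers the two edges on which a mutation occurs.

\begin{lem}\label{kick}
Let either $(u,v,w)=(x,y,z)$, $\gamma=\eps$ and $l=n$, or $(u,v,w)=(z,x,y)$, $\gamma=\delta$ and $n\le l\le M^3$. Suppose that $v_0=1-\exp(-2^{-l}Me^t)$ with $|t|\le\varrho$, and that $|w_0|\le5\sigma$. Then for large $k$
$$u_l=\exp(-Me^t)\big(1+O(e^{-M/6})\big),\qquad w_l=\gamma\varphi_*Me^{t+\psi(t)}\big(1+O(e^{-M/6})\big).$$
\end{lem}

\begin{proof}
Take $\eta=2^{-l}Me^t$ in the definition of $u_j^*,v_j^*$, and note that $\varphi(\eta)=\varphi_*e^{\psi(t)}$. Put
$$W_j=\sum_{i<j}2u_i^*v_i^*\prod_{i<i'<j}2v_{i'}^*=\frac{2^j\eta}{E(2^j\eta)}\sum_{i<j}\frac{e^{-2^i\eta}E(2^i\eta)}{2^i\eta}.$$
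The first expression shows that $W_{j+1}=2v_j^*W_j+2u_j^*v_j^*$. Together with \eqref{prod} it gives $W_0=O(1)$ and $W_j=O(M)$ for $j\le l$. The second expression gives
\begin{equation}\label{Wl}
W_l=\varphi_*Me^{t+\psi(t)}\big(1+O(e^{-M/2})\big).
\end{equation}

We show by induction that for $0\le j\le l$
\begin{equation}\label{boot}
|u_j|,|v_j|\le3,\qquad|w_j|\le M^2\sigma,\qquad\text{and, in the first case, }|v_j|\ge\sigma .
\end{equation}
This is true for $j=0$. Whenever \eqref{boot} holds, \eqref{fam} and $u+v+w=1$ give in both cases
\begin{align}
u_{j+1}&=u_j\big(u_j+O(M^2\sigma)\big)+O(M^2\sigma^2),\label{ueq}\\
v_{j+1}&=v_j\big(2-v_j+O(M^2\sigma)\big),\notag\\
w_{j+1}&=2v_jw_j+2\gamma u_jv_j+O(M^4\sigma^2).\notag
\end{align}
The lower bound on $|v_j|$ is used here for the term $2\delta xz$ in the equation for $y$.

Assume \eqref{boot} for $j<J$, where $1\le J\le l$. Lemma \ref{edge} yields $v_j=v_j^*(1+O(M^5\sigma))$ for $j\le J$, and hence $u_j=u_j^*+O(M^5\sigma)$ for $j<J$. So the differences $D_j=w_j-\gamma W_j$ satisfy
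$$D_{j+1}=2v_j^*D_j+O(M^7\sigma^2),\qquad j<J.$$
Since $D_0=O(\sigma)$ and $v_0^*=O(M\sigma)$, we have $D_1=O(M^7\sigma^2)$. Now \eqref{prod} gives $D_J=O(M^{11}\sigma^2)$. In particular $w_J=O(M\sigma)$. Together with the estimate for $v_J$ and the first bound in \eqref{prod}, this proves \eqref{boot} for $j=J$.

The formula for $w_l$ follows from \eqref{Wl} and $D_l=O(M^{11}\sigma^2)$. Finally $|u_{l-1}^*|\ge e^{-0.51M}$, so the estimate $u_{l-1}=u_{l-1}^*+O(M^5\sigma)$ has relative error $O(e^{-M/6})$. One application of \eqref{ueq} gives the formula for $u_l$.
\end{proof}

On the remaining edge we have to keep track of the very small frequency $x$.

\begin{lem}\label{mid}
Suppose that $|x_0|\le e^{-0.97M}$ and $z_0=1-e^{-\zeta}$, where $\zeta=\sigma M\omega$ with $\omega\in\Sigma$, $\operatorname{Re}\omega\ge0.9$ and $|\omega|\le3$. Then for large $k$
$$x_n=2^nx_0E(\zeta)\big(1+O(e^{-M/6})\big),\qquad y_n=O(e^{-0.8M}).$$
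\end{lem}

\begin{proof}
Let $z_j^*=1-e^{-2^j\zeta}$. As long as $|x_j|\le e^{-0.9M}$ and $\sigma\le|z_j|\le3$, we have
$$z_{j+1}=z_j\big(2-z_j+O(e^{-0.9M})\big),\qquad x_{j+1}=2x_jz_j\big(1+O(e^{-M/5})\big).$$
If these conditions hold for all $j<J$, where $J\le n$, then Lemma \ref{edge} gives $z_j=z_j^*(1+O(Me^{-0.9M}))$ for $j\le J$. Therefore
$$x_J=x_0\prod_{j<J}2z_j^*\cdot\big(1+O(Me^{-M/5})\big).$$
By \eqref{prod} we get $|x_J|=O(M|x_0|)$ and $\sigma\le|z_J|\le3$. So the conditions hold up to time $n$. It remains to note that $\prod_{j<n}z_j^*=E(\zeta)/E(M\omega)$, that $E(M\omega)=1+O(e^{-0.9M})$, and that $y_n=1-z_n-x_n=e^{-M\omega}+O(Me^{-0.9M})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{renorm}]
We first compute the return map of $V_{\eps,\delta}$. Start at the point with
\begin{equation}\label{chart}
y=1-\exp(-\sigma Me^t),\qquad z=\sigma Y,\qquad|t|\le\varrho,\quad|Y|\le5 .
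\end{equation}
The first case of Lemma \ref{kick} gives a point to which Lemma \ref{mid} applies, with $\zeta=\sigma Me^{c+t+\psi(t)}(1+O(e^{-M/6}))$. By \eqref{Sprime}, omitting the last factor changes $S(\zeta)$ by $O(Me^{-M/6})$. Hence
$$x_{2n}=2^ne^{H(t)}\big(1+O(e^{-M/7})\big),\qquad y_{2n}=o(\sigma),$$
where
$$H(t)=-Me^t+S\big(\sigma Me^{c+t+\psi(t)}\big).$$
When $c$ runs from $0$ to $\log2$, the value $H(0)$ increases by $-\log(1-e^{-\sigma M})>\log2$. We can therefore fix $c$ such that $2^ne^{H(0)}=2^{-l}M$ for an integer $l$. Integrating \eqref{Sprime} shows that $l\sim M^2/2$. If $|H(t)-H(0)|\le\varrho/2$, then $x_{2n}=1-\exp(-2^{-l}Me^s)$ with
$$s=H(t)-H(0)+O(e^{-M/7}),$$
and the second case of Lemma \ref{kick} applies. After $N_k=2n+l$ steps the orbit is thus again of the form \eqref{chart}, with new coordinates
\begin{equation}\label{ret}
t'=d+s+\psi(s)+O(e^{-M/6}),\qquad Y'=\sigma^{-1}\exp(-Me^s)(1+o(1))=o(1).
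\end{equation}
These are holomorphic functions of $(t,Y,d)$. For real data, $y_{N_k}$ and $z_{N_k}$ are small and positive, so the point lies in $\inte S^2$.

Next we locate the fold. By \eqref{Sprime},
$$H'(t)=MG(t)+O(\log M),\qquad G(t)=1+\psi'(t)-e^t,$$
uniformly on $|t|\le\varrho$. We have $G(0)=0$ and $G'(0)=\psi''(0)-1=:-2\kappa<0$. By Rouch\'e's theorem $H'$ has a unique zero $t_k$ near $0$. It is real, and $t_k=O(M^{-1}\log M)$. Consequently
$$s_k:=H(t_k)-H(0)=O(M^{-1}\log^2M).$$
Cauchy's estimates give $H''(t_k)=(-2\kappa+o(1))M$, and $H'''=O(M)$ near $0$. Define $\Psi_k(X,Y)$ by \eqref{chart} with $t=t_k-X/(\kappa M)$, $|X|<100$, and choose
$$d=d(a)=t_k-s_k-\psi(s_k)-\frac a{\kappa M}.$$
For $|X|,|Y|,|a|\le5$, Taylor's formula gives $s=s_k-(X^2+o(1))/(\kappa M)$. Since $\psi'(s_k)\to0$, \eqref{ret} becomes
$$t'=t_k-\frac{X^2+a+o(1)}{\kappa M},\qquad Y'=o(1).$$
So (i)--(iii) hold for the operators $V=V_{\eps,\delta(a)}$.

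It remains to move these operators into $\Upsilon_*$. On $\Pi$, the determinant $\det DV$ is half the Jacobian determinant of the homogeneous map \eqref{fam}, so it is a cubic form in $x,y,z$. For $V_0$ this form is
$$4\big[(x+y)(y+z)(z+x)+xyz\big].$$
Hence its seven mixed coefficients are positive for small $\eps,\delta$. The coefficients of $x^3,y^3,z^3$ are the values at the vertices, namely $4\delta(1-2\eps)$, $0$ and $0$. Thus $\det DV\ge0$ on $S^2$. Also $\operatorname{tr}DV>0$ on $S^2$, because $\operatorname{tr}DV_0\equiv2$. It follows that the QSO $(1-r)V+r\,\mathrm{Id}$ has positive Jacobian determinant on $S^2$ for $0<r<1$. Let $V_{\rm c}$ be the constant operator with value $(\frac13,\frac13,\frac13)$. Then
$$V_{k,a}=(1-r)\big((1-r)V_{\eps,\delta(a)}+r\,\mathrm{Id}\big)+rV_{\rm c}\in\Upsilon_* .$$
For fixed $k$ only $N_k$ iterates on a compact set are involved. So (i)--(iii) remain true if $r=r_k$ is small enough.
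\end{proof}

\begin{pro}\label{tang}
For large $k$ there is $a_k$ near $-2$ such that $V_{k,a_k}$ has a dissipative saddle with an unfolding quadratic homoclinic tangency.
\end{pro}

\begin{proof}
Consider the limit map $(X,Y)\mapsto(X^2+a,0)$ with $a$ near $-2$. It has the fixed point $(\beta,0)$, where $\beta=\beta(a)=(1+\sqrt{1-4a})/2$, with eigenvalues $2\beta$ and $0$. The local stable manifold lies in $\{X=\beta\}$ and the local unstable manifold in $\{Y=0\}$. For $a=-2$ the backward orbit $\sqrt2,\sqrt{2+\sqrt2},\dots$ of $0$ converges to $\beta=2$. So a fixed iterate maps an arc of the local unstable manifold diffeomorphically onto a horizontal arc through the origin. On this arc, the function $X-\beta$ composed with the second iterate equals
$$(X^2+a)^2+a-\beta(a).$$
It has a non-degenerate critical point at $X=0$. The critical value $a^2+a-\beta(a)$ vanishes at $a=-2$ and has derivative $-8/3$ there.

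By Proposition \ref{renorm}(ii), $R_{k,a}$ converges to the limit map with all derivatives in $(X,Y,a)$. Local invariant manifolds of a hyperbolic fixed point depend continuously on the map in this sense, also when the limit map is not invertible. Hence for large $k$ the corresponding critical value for $R_{k,a}$ has a simple zero $a_k$ near $-2$. By Proposition \ref{renorm}(iii) the fixed point and the homoclinic orbit lie in $\inte S^2$, where $V_{k,a}$ is a local diffeomorphism. So we have found an unfolding quadratic tangency. The saddle is dissipative because $\det DR_{k,a}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{renorm} and \ref{tang}, the given neighbourhood of $V_0$ contains in its interior an operator $V_1\in\Upsilon_*$ with a dissipative saddle $P$ that has an unfolding quadratic homoclinic tangency. We work so close to $V_1$ that $P$ persists as a dissipative saddle and Proposition \ref{ext} applies. Let $\mathcal T$ be the set of those operators for which $P$ has an unfolding quadratic homoclinic tangency.

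\emph{Choice of $\mathcal U$.} Take coordinates $(\mu,q)\in\R\times\R^{11}$ near $V_1$, where $\mu$ is the splitting function. By Theorem \ref{newhouse}(i), for each $q$ there is an interval $I_q$ with rational endpoints such that $\mathcal T$ is dense in $I_q\times\{q\}$. By Baire's theorem one interval serves for a set of $q$ which is dense in some ball. So $\mathcal T$ is dense in a non-empty open set $\mathcal U_0$.

On one side of an unfolding tangency, $P$ has a transverse homoclinic point and thus belongs to a horseshoe. After shrinking $\mathcal U_0$, we may assume that a horseshoe $K\ni P$ persists throughout $\mathcal U_0$. Let $K_0$ be the mixing piece of $K$ containing $P$, and let $O\in K_0$ be a two-sided periodic point. Both notions are explained in the appendix. Choose periodic points $Q_1,\dots,Q_6\in K_0$ on distinct cycles of period at least $4$.

By Theorem \ref{gt}(i), the differentials $d\Lambda_{Q_1},\dots,d\Lambda_{Q_6}$ are linearly independent outside a proper analytic subset of $\mathcal U_0$. By Proposition \ref{bary}, the cycles of $Q_1$ and $Q_2$ have different barycentres outside a hypersurface. Let $\mathcal U\subset\mathcal U_0$ be a non-empty open set avoiding both exceptional sets. Put
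$$\Theta_i=-\frac{\log|\lambda_O|}{\log|\Lambda_{Q_i}|}.$$
We have $\log\Theta_i-\log\Theta_6=\log\log|\Lambda_{Q_6}|-\log\log|\Lambda_{Q_i}|$, and for $i=1,\dots,5$ these functions have independent differentials. So the $d\Theta_i$ span a space of dimension at least five at every point of $\mathcal U$.

\emph{Part (a).} Every $V\in\mathcal U$ has the horseshoe $K$, on which it is conjugate to a transitive subshift of finite type. Hence the entropy is positive. Moreover, $K$ contains a point which follows the cycles of $Q_1$ and $Q_2$ alternately for stretches of time, each much longer than the whole past. Both barycentres are limit points of its Ces\`aro means, so $V$ is not ergodic.

\emph{Part (b).} For each $j$, the operators in $\mathcal U$ with a hyperbolic attracting cycle of period greater than $j$ form an open set. It is dense by Theorem \ref{newhouse}(ii), since $\mathcal T$ is dense in $\mathcal U$. Take the intersection over $j$.

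\emph{Part (c).} Let $\mathcal W\subset\mathcal U$ be open and non-empty. It meets $\mathcal T$. By Proposition \ref{app} it therefore contains an operator $V_2$ for which $P$ has five independent quadratic homoclinic tangencies. Choose a five-dimensional affine subspace $L\ni V_2$ of $\mathcal A$ along which these tangencies are still independent. This is an open condition on $L$. We may thus also require that $L$ contain a point at which none of the countably many polynomials $\Delta_{n_1,n_2}$ vanishes.

Apply Theorem \ref{bb} to the maps $\hat V$ with $V$ in a small ball of $L\cap\mathcal W$ around $V_2$. This gives an open set $\mathcal P\subset L\cap\mathcal W$, which we may take connected, and horseshoes $K_V\subset S^2$. Follow two distinct cycles of $K_V$, of periods $n_1,n_2\ge2$, over $\mathcal P$. As $\Delta_{n_1,n_2}$ does not vanish identically on $L$, their barycentres $\mathbf b_1,\mathbf b_2$ differ on a dense open subset of $\mathcal P$. This subset contains an operator $V$ for which Theorem \ref{bb} provides an open set $C$.

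By Proposition \ref{ext}, some forward image of $C$ meets $\inte D$. Passing to a forward image does not change the limit points of the empirical measures, so we may assume $C\subset\inte D$. For $\bx\in C$, let $\nu$ in Theorem \ref{bb} be the uniform measure on either cycle, and let $\mathbf b_0$ be the barycentre of $\nu_0$. Then both $\tau\mathbf b_0+(1-\tau)\mathbf b_1$ and $\tau\mathbf b_0+(1-\tau)\mathbf b_2$ are limit points of \eqref{ces}. They are different, which completes the proof of Theorem \ref{main}.
\end{proof}

\section{Strange Attractors}\label{sec:att}

A horseshoe attracts only a null set of initial points, and the operators in Theorem \ref{main}(c) are only known to be dense in $\mathcal U$. In this section we show that chaos is also seen with positive probability, both in the operator and in the initial point.

An ergodic invariant probability measure $\nu$ of a surface diffeomorphism is an \emph{SRB measure} if it has a positive Lyapunov exponent and its conditional measures on unstable manifolds are absolutely continuous. If the other exponent is negative, then $\nu$ is \emph{physical}: the points whose empirical measures converge to $\nu$ form a set of positive area \cite{Yo}. In this case we say that the map has a \emph{strange attractor}. We use Berger's extension of the Benedicks--Carleson theorem.

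\begin{thm}[\cite{Be}]\label{berger}
If $B:\R^3\to\R^2$ has sufficiently small $C^2$-norm, then for a set of $a$ near $-2$ of positive Lebesgue measure the map $(X,Y)\mapsto(X^2+a,0)+B(X,Y,a)$ has an ergodic SRB measure supported in $[-3,3]^2$.
\end{thm}

\begin{thm}\label{srb}
In every neighbourhood of $V_0$, the positive QSOs with a strange attractor do not form a Lebesgue null set.
\end{thm}

\begin{proof}
Fix a large $k$, and let $q$ range over a small ball in an eleven-dimensional linear space transverse to the segment $\{V_{k,a}\}$. The operators $V_{k,a}+q$ lie in $\Upsilon_*$ and in the given neighbourhood. By Proposition \ref{renorm} and Cauchy's estimates, their return maps
$$R=\Psi_k^{-1}\circ(V_{k,a}+q)^{N_k}\circ\Psi_k$$
are as close as we wish to $(X^2+a,0)$ in $C^2([-4,4]^3)$. Cutting off the difference outside $[-3,3]^3$, we can apply Theorem \ref{berger}. For each $q$ we obtain a set of $a$ of positive measure for which $R$ has an SRB measure $\nu$. Its second exponent is negative because $|\det DR|<1$.

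By Proposition \ref{renorm}(iii), which persists for small $q$, the measure $(\Psi_k)_*\nu$ is supported in $\inte S^2$. The average of its first $N_k$ images is an SRB measure of $V_{k,a}+q$ with one positive and one negative exponent. Since $(a,q)\mapsto V_{k,a}+q$ is a diffeomorphism onto its image, the claim follows from Fubini's theorem.
\end{proof}

\section{Appendix}

Let $(f_p)$ be a smooth finite-dimensional family of surface diffeomorphisms. Suppose that it is real analytic, jointly in the point and the parameter, on an open forward invariant set which contains a horseshoe $K$. All orbits considered below stay in this set.

The horseshoe splits into finitely many \emph{mixing pieces}, which are permuted cyclically and on each of which an iterate of $f_p$ is mixing. Fix one of them, $K_0$. For any periodic points $A,B\in K_0$, equal or not, $W^u(A)$ crosses $W^s(B)$ transversally at some point other than $A$ and $B$.

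We call a periodic point $O\in K_0$ \emph{two-sided} if $W^u(O)$ crosses both branches of $W^s(O)\setminus\{O\}$ transversally. Such points exist. Take three points of $K_0$ on one local stable manifold, and let $O$ be a periodic point close to the middle one. By the local product structure, $W^s_{\rm loc}(O)$ contains points of $K_0$ on both sides of $O$. Their local unstable manifolds are limits of arcs of $W^u(O)$, which gives the required crossings.

\begin{pro}\label{app}
Let $P,O,Q_1,\dots,Q_r\in K_0$ be periodic points, with $O$ two-sided, and put $\Theta_i=-\log|\lambda_O|/\log|\Lambda_{Q_i}|$. Suppose that at $p_0$ the point $P$ has an unfolding quadratic homoclinic tangency, and that $d\Theta_1,\dots,d\Theta_r$ span a space of dimension at least $J$. Then there are parameters arbitrarily close to $p_0$ at which $P$ has $J$ independent quadratic homoclinic tangencies.
\end{pro}

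\begin{proof}
\emph{Step 1: accumulation of arcs.} Let $A\in K_0$ be periodic. Let $F$ be the square of the return map at $A$, with eigenvalues $0<\lambda<1<\Lambda$. Let $\Gamma$ be an arc which crosses $W^s(A)\setminus\{A\}$ transversally, and let $\eta=g(\xi,p)$ describe a short arc of $W^u(A)$ in some chart. All of these are to be analytic, also in $p$. We claim that for large $n$ the curve $F^n(\Gamma)$ contains a graph
\begin{equation}\label{incl}
\eta=g(\xi,p)+\lambda(p)^nG_n(\xi,p).
\end{equation}
Here the $G_n$ are holomorphic on a fixed complex neighbourhood and converge uniformly to a function $G$ without zeros. The sign of $G$ is reversed if $\Gamma$ crosses the other branch of $W^s(A)$.

A fixed number of iterates or a change of chart multiplies $G$ by a non-vanishing factor. We may therefore work in a small complex bidisc around $A$ in which the invariant manifolds are the axes. There $g=0$ and
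$$F(\xi,\eta)=\big(\xi(\Lambda+O(|\xi|+|\eta|)),\ \eta(\lambda+O(|\xi|+|\eta|))\big).$$
By the inclination lemma, that is, by the graph transform in the bidisc, $F^n(\Gamma)$ contains a graph over the $\xi$-disc which is holomorphic in $(\xi,p)$. A point of this graph is the end of an orbit $(\xi_j,\eta_j)_{0\le j\le n}$ in the bidisc which starts on $\Gamma$. For some $\theta<1$ this orbit satisfies $\xi_j=O(\theta^{n-j})$ and $\eta_j=O(\theta^j)$. Moreover
$$\lambda^{-n}\eta_n=\eta_0\prod_{j<n}\big(1+O(|\xi_j|+|\eta_j|)\big),$$
with all factors close to $1$. Let $n\to\infty$ with $\xi_n=\xi$ fixed. The initial part of the orbit converges to the forward orbit of the point where $\Gamma$ meets $W^s(A)$. The final part converges to the backward orbit of $(\xi,0)$ in $W^u(A)$. By dominated convergence the product has a non-zero limit, which is positive at real points, and the convergence is uniform. The limit of $\eta_0$ is non-zero, and its sign is determined by the branch. This proves the claim.

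Applied to $F^{-1}$, the claim gives the same statement for arcs accumulating on $W^s(A)$, with $\Lambda^{-n}$ in place of $\lambda^n$.

\emph{Step 2: changing the saddles.} Suppose that we have independent quadratic tangencies, one of them between $W^u(A)$ and $W^s(B)$. Let $A,B,A',B'\in K_0$ be periodic. By Step 1, the two arcs of this tangency are limits of arcs of $W^u(A')$ and $W^s(B')$, with all derivatives in $(\xi,p)$. The corresponding splitting functions converge in $C^1$. By the implicit function theorem there is an arbitrarily close parameter at which this tangency is replaced by one between $W^u(A')$ and $W^s(B')$ while the others persist. The differentials of all splitting functions change arbitrarily little.

\emph{Step 3: one more tangency.} Suppose that at a parameter near $p_0$ the point $P$ has $j$ independent quadratic homoclinic tangencies, where $1\le j<J$. Let $\mu_1,\dots,\mu_j$ be their splitting functions. There is an index $i$ such that $d\mu_1,\dots,d\mu_j,d\Theta_i$ are independent. By Step 2 we find a nearby parameter $p_1$ at which this is still true and the $j$-th tangency is between $W^u(O)$ and $W^s(Q_i)$. Put $\lambda=\lambda_O^2$, $\Lambda=\Lambda_{Q_i}^2$ and $\Theta=\Theta_i=-\log\lambda/\log\Lambda$.

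Near that tangency choose a chart in which the stable arc is $\eta=0$ and the unstable arc is $\eta=g(\xi,p)$, and let $\mu_j$ be the critical value of $g$. By Step 1 there are arcs
$$\eta=g+\lambda^nG_n\quad\text{in }W^u(O),\qquad\eta=\Lambda^{-l}\tilde G_l\quad\text{in }W^s(P).$$
Since $O$ is two-sided, we can arrange that the limits of $G_n$ and $\tilde G_l$ have the same sign. Let $l=\lfloor n\Theta(p_1)\rfloor$. The splitting function $\mu^{(n)}$ of the two new arcs is the critical value of $g+\lambda^nG_n-\Lambda^{-l}\tilde G_l$.

For $\tau\in[0,1]$ let $\xi_\tau(p)$ be the critical point of $g+\tau(\lambda^nG_n-\Lambda^{-l}\tilde G_l)$. Differentiating the critical value with respect to $\tau$, we find
$$\mu^{(n)}=\mu_j+\lambda^nB_n-\Lambda^{-l}\tilde B_n,$$
where $B_n=\int_0^1G_n(\xi_\tau,p)\,d\tau$ and $\tilde B_n=\int_0^1\tilde G_l(\xi_\tau,p)\,d\tau$. These functions converge uniformly, on a complex neighbourhood of $p_1$, to non-vanishing functions of the same sign. Therefore
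\begin{equation}\label{sec}
\mu^{(n)}-\mu_j=\Lambda^{-l}\tilde B_n\big(\Lambda^{n\Phi_n}-1\big),\qquad\Phi_n=\frac ln-\Theta+\frac{\log(B_n/\tilde B_n)}{n\log\Lambda},
\end{equation}
and $\Phi_n\to\Theta(p_1)-\Theta$ in $C^1$ near $p_1$.

On the manifold $\{\mu_1=\dots=\mu_j=0\}$ the limit function vanishes at $p_1$ and has non-zero differential there. So $\Phi_n$ has zeros $p^{(n)}$ on this manifold with $p^{(n)}\to p_1$. By \eqref{sec} we have $\mu^{(n)}(p^{(n)})=0$, which means that the new arcs have a quadratic tangency. Also by \eqref{sec}, $d\mu^{(n)}-d\mu_j$ is a non-zero multiple of $d\Phi_n$ at $p^{(n)}$. As $d\Phi_n(p^{(n)})\to-d\Theta(p_1)$, the differentials $d\mu_1,\dots,d\mu_j,d\mu^{(n)}$ are independent at $p^{(n)}$ for large $n$.

Finally, Step 2 turns the last two tangencies into homoclinic tangencies of $P$. We have passed from $j$ to $j+1$ by an arbitrarily small change of the parameter, and the proposition follows by induction.
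\end{proof}

\end{document}
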